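\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\bP{\mathbb P}
\newcommand\bV{\mathbb V}
\newcommand\bW{\mathbb W}
\newcommand\bL{\mathbb L}
\newcommand\sF{\mathscr F}
\newcommand\sG{\mathscr G}
\newcommand\sO{\mathscr O}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\bp{\bar\partial}
\newcommand\NE{\overline{\mathrm{NE}}}
\newcommand\Dol{\mathrm{Dol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

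\title{Strictly nef subsheaves of tangent bundles and ample Griffiths bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D07, 14J40, 14J60, 32Q45}
\keywords{strictly nef, variation of Hodge structure, Higgs bundle, hyperconvexity}

\begin{document}

\begin{abstract}
By a theorem of Liu, Ou and Yang, a projective manifold with a locally free strictly nef subsheaf in its tangent bundle is a projective bundle over a hyperbolic manifold $T$. We prove that $T$ carries a polarized complex variation of Hodge structure with ample Griffiths line bundle. Moreover, the universal cover of $T$ has an exhaustive K\"ahler potential with bounded gradient, and is therefore hyperconvex. The proof produces, on any projective manifold, a period map which contracts exactly the subvarieties on which all local systems of a given rank become virtually solvable.
\end{abstract}

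\maketitle
\tableofcontents

\section{Introduction}

Mori \cite{Mor} proved that projective space is the only projective manifold with ample tangent bundle. Andreatta and Wi\'sniewski later found that a part of the tangent bundle is enough to detect it.

\begin{thm}[\cite{AW}]
If the tangent bundle of an $n$-dimensional complex projective manifold $X$ has a non-zero ample locally free subsheaf, then $X\cong\bP^n$.
\end{thm}

A vector bundle is \emph{strictly nef} if, after pullback by any non-constant map from a smooth projective curve, all its quotient line bundles have positive degree. Mori's theorem remains true under this weaker condition \cite{LiOY}. For subsheaves new examples appear, starting with Mumford's ruled surfaces. Liu, Ou and Yang determined their structure.

\begin{thm}[{\cite[Theorems 1.3 and 8.1]{LOY}}]\label{thm:LOY}
Let $X$ be a complex projective manifold and $\sF\subseteq T_X$ a locally free strictly nef subsheaf of rank $r>0$. Then $X$ is a $\bP^d$-bundle, with $d\geq r$, over a hyperbolic projective manifold $T$. If $\dim T>0$, there is a flat $\bP^k$-bundle $Q\to T$, with $1\leq k\leq r$, such that $T_{Q/T}$ is strictly nef.
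\end{thm}

The published version of \cite{LOY} adds that $T$ is of general type; see \cite{LOWYZ} for a related result on fibrations. Such conclusions come from the theory of varieties with large local systems \cite{Zuo,Yam,CCE,CDY}. An older source of hyperbolicity is the curvature of period domains \cite{GS}. At first sight it is absent here. In Mumford's example the monodromy of $Q$ is unitary and not rigid, and the period map it defines is constant.

We show that $T$ nevertheless always has a period map which contracts nothing. By a \emph{variation} we mean a polarized complex variation of Hodge structure $\bV$. If $E^p$ are its Hodge bundles, its \emph{Griffiths bundle} is $L_\bV=\bigotimes_p(\det E^p)^{\otimes p}$.

\begin{thm}\label{thm:main}
Let $X$ be a complex projective manifold and $\sF\subseteq T_X$ a locally free strictly nef subsheaf of rank $r>0$. Then $X$ is a $\bP^d$-bundle, with $d\geq r$, over a projective manifold $T$ with the following properties.
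\begin{enumerate}
\item There is a variation $\bV$ on $T$ such that $L_\bV$ is ample and the period map, defined on the universal cover $\widetilde T$, has discrete fibres. It is a direct sum of variations of rank at most $r(r+2)$.
\item For every K\"ahler form $\omega$ on $T$, there are a smooth proper function $\Psi\colon\widetilde T\to[0,\infty)$ and a constant $C$ such that
\[
|d\Psi|_\omega\leq C,\qquad \omega\leq i\partial\bp\Psi\leq C\omega .
\]
\end{enumerate}
\end{thm}

The bundle structure is taken from Theorem \ref{thm:LOY}; the new assertions are (1) and (2). Each implies that $T$ is hyperbolic. Neither follows from hyperbolicity and ampleness of $K_T$, as hyperbolic surfaces in $\bP^3$ are simply connected.

The statement is sharp in two respects. The period map cannot always be chosen immersive (Example \ref{ex:immersion}). With the above bound on the summands, $\bV$ cannot always be chosen integral (Example \ref{ex:integral}). We do not know whether an integral variation exists when the bound is dropped. Nor do we prove that $T$ is K\"ahler hyperbolic in the sense of \cite{Gro}, since $i\partial\bp\Psi$ need not descend to $T$.

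Here are two applications. Recall that a manifold is \emph{hyperconvex} if it has a negative strictly plurisubharmonic function $u$ such that $\{u\leq c\}$ is compact for all $c<0$. This is stronger than being Stein, which for $\widetilde T$ also follows from \cite{Eys04}.

\begin{cor}\label{cor:cover}
In Theorem \ref{thm:main}, the universal cover $\widetilde T$ is hyperconvex. It has no non-zero $L^2$ harmonic form of degree different from $m=\dim T$, and $(-1)^{m-p}\chi(T,\Omega_T^p)\geq0$ for all $p$.
\end{cor}

\begin{cor}\label{cor:Pn}
In Theorem \ref{thm:main}, $X$ is a projective space if and only if every bounded plurisubharmonic function on its universal cover is constant.
\end{cor}

Our main tool holds on every projective manifold.

\begin{thm}\label{thm:fibres}
Let $Y$ be a projective manifold and $N\geq1$. There is a variation $\bV$ on $Y$, a direct sum of variations of rank at most $N$, with the following property. Let $\delta\colon\Delta\to Y$ be a holomorphic disc, and let $Z_0$ be a desingularization of the Zariski closure of its image. Then the following are equivalent:
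\begin{enumerate}
\item the period map of $\bV$ is constant along $\delta$;
\item every complex local system of rank at most $N$ on $Y$ has virtually solvable monodromy on $Z_0$.
\end{enumerate}
\end{thm}

Thus all fibres of the period map are determined, and they are algebraic even though no discreteness of the monodromy is asserted. For ampleness it is essential that a single variation on $Y$ serves all subvarieties, because a variation built on a subvariety has no reason to extend.

Section \ref{s:pre} recalls non-abelian Hodge theory. In Section \ref{s:hitchin} we describe the general Hitchin fibres by twisting. In Section \ref{s:energy} we average the energy over these fibres, which allows us to compare arbitrary local systems with variations. Section \ref{s:int} uses companions to treat subvarieties on which the local systems do not move. Theorem \ref{thm:fibres} is proved in Section \ref{s:fibres}, and the remaining statements in Section \ref{s:main}.

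\section{Preliminaries}\label{s:pre}

Manifolds are connected and defined over $\C$. A \emph{curve in $Y$} is a non-constant morphism from a smooth projective curve. The classes of curves span a closed convex cone $\NE(Y)\subseteq H_2(Y,\R)$. An \emph{alteration} is a generically finite surjective morphism of projective manifolds. In Sections \ref{s:pre}--\ref{s:fibres} we fix a projective manifold $Y$ of positive dimension and an integer $N$, and $r\leq N$ denotes the rank of a local system.

\subsection{Harmonic bundles}
Let $M(Y,r)$ be the set of isomorphism classes of semisimple local systems of rank $r$, and $M^s(Y,r)$ the subset of irreducible ones. We use the following facts from \cite{Cor,Sim92,Sim94}.

\begin{itemize}
\item Each $\rho\in M(Y,r)$ has a harmonic metric $h$. It splits the flat connection as $D=D'+D''$, with $D''=\bp+\theta$ and $D'=\partial_h+\theta^*$. This gives an equivalence with polystable Higgs bundles $(E,\theta)$ with vanishing rational Chern classes. It respects direct sums, tensor products, duals and pullbacks.
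\item $M(Y,r)$ is the set of points of an affine scheme $M_B$ and of a quasi-projective scheme $M_\Dol$, which induce the same classical topology. The Hitchin map, given by the characteristic polynomial of $\theta$, is proper.
\item $\C^*$ acts on $M_\Dol$ by scaling $\theta$. The fixed points are the local systems underlying variations. If $\theta$ is nilpotent, then $t\rho$ tends to a fixed point as $t\to\infty$.
\end{itemize}

The form $\omega_\rho=i\tr(\theta\wedge\theta^*)$ is closed and semipositive. For $\gamma\in\NE(Y)$ we define the \emph{energy}
\[
\mu_\gamma(\rho)=\int_\gamma\omega_\rho .
\]
It is continuous in $\rho$ by \cite[\S7]{Sim94}. For a variation $\bV$, the Higgs field is the differential of the period map, and $\omega_\bV$ represents $2\pi c_1(L_\bV)$.

\begin{lemma}\label{lem:closed}
If $A_i\subseteq M(Y,r_i)$ are closed for $1\leq i\leq l$, then so is the set of sums $V_1\oplus\dots\oplus V_l$ with $V_i\in A_i$.
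\end{lemma}

\begin{proof}
Along a convergent sequence of such sums, the eigenvalues of the Higgs fields are bounded. By properness of the Hitchin map, the summands converge along a subsequence.
\end{proof}

\subsection{Families of harmonic bundles}
We recall the formulas underlying the hyperk\"ahler structure of \cite{Hit,Fuj}. Let $\rho\in M^s(Y,r)$, and let $\cH_\rho$ be the space of $\End E$-valued $1$-forms killed by $D'$ and $D''$. It maps isomorphically to the first cohomology of $D''$ and to that of $D$ \cite[\S2]{Sim92}. These are the Zariski tangent spaces of $M_\Dol$ and $M_B$.

For $\psi=a+b$, with $a$ of type $(0,1)$ and $b$ of type $(1,0)$, put $J\psi=b^*-a^*$. Then $J$ is antilinear, preserves $\cH_\rho$, and $J^2=-1$. For a positive linear combination $\gamma$ of curves, put
\[
\Omega_\gamma(\psi,\psi')=\int_\gamma\tr(\psi\wedge\psi'),\qquad
\langle\psi,\psi'\rangle_\gamma=i\,\Omega_\gamma(\psi,J\psi').
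\]
The first pairing can be computed with any $D''$-closed representatives. The second is the $L^2$ product on the curves, and $J$ preserves its norm. We fix a curve $C_0$ in $Y$ such that $\pi_1(C_0)\to\pi_1(Y)$ is onto. Restriction to $C_0$ is injective on $H^1(Y,\End\rho)$, so $\langle\ ,\ \rangle_{C_0}$ is positive definite. Let $v\in\cH_\rho$ represent the $D''$-class of $\theta$. It generates the $\C^*$-action.

In a smooth family of stable Higgs bundles, the harmonic metrics can be chosen smoothly. Locally we regard the family as living on a fixed Hermitian bundle. For a real tangent vector $w$ of the parameter space, write $\partial_wD''=\psi_w+D''u$ with $\psi_w\in\cH_\rho$. The form $\psi_w$ depends smoothly on the parameters, since the kernel of $D''$ on sections of $\End E$ consists of the scalars. In a holomorphic family it is $\C$-linear in $w$.

Differentiating $D'D''+D''D'=0$ shows that the Hermitian part of $u$ is killed by $D'D''$, hence by $D''$. So we may take $u$ skew-Hermitian, and then
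\begin{equation}\label{eq:dotD}
\partial_wD=\psi_w+J\psi_w+Du.
\end{equation}
Stokes' formula now gives
\begin{gather}
d\mu_\gamma(w)=2\re\langle\psi_w,v\rangle_\gamma,\label{eq:moment}\\
\kappa_\gamma(w,w'):=-2\operatorname{Im}\langle\psi_w,\psi_{w'}\rangle_\gamma
=-\re\int_\gamma\tr(\partial_wD\wedge\partial_{w'}D).\label{eq:kappa}
\end{gather}
In particular, the $2$-form $\kappa_\gamma$ is closed. Suppose that $\gamma=C$ is a curve, and that the family, parametrized by $B$, is carried by a bundle $\mathcal E$ on $C\times B$. Extend the flat connections to a connection on $\mathcal E$. Its curvature vanishes along $C$, and its mixed part is $\partial_wD$ up to a $D$-exact term. Chern--Weil theory then yields
\begin{equation}\label{eq:ch2}
[\kappa_C]=c_0\int_C\mathrm{ch}_2(\mathcal E)\in H^2(B,\R),
\end{equation}
where $c_0$ is a constant independent of the rank.

Finally, consider the $1$-form
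\[
\vartheta_\gamma(w)=\Omega_\gamma(v,\psi_w)=\int_\gamma\tr(\theta\wedge\partial_w\bp).
\]
Differentiating the last expression gives $d\vartheta_\gamma=\Omega_\gamma$. Suppose that the Higgs bundles pulled back to a curve $C$ have invariant complete flags varying with the parameters. Let $L_j$ be the graded line bundles and $\alpha_j\in H^0(C,\Omega_C)$ the eigenforms. Computing with triangular matrices, we get
\begin{equation}\label{eq:liouville}
\vartheta_C(w)=\sum_j\int_C\alpha_j\wedge\partial_wL_j,\qquad \partial_wL_j\in H^{0,1}(C).
\end{equation}

\begin{lemma}\label{lem:J}
Let $\cM$ be a connected component of the smooth locus of $M^s_\Dol(Y,r)_{\rm red}$. Then $T_\rho\cM\subseteq\cH_\rho$ is $J$-invariant for all $\rho\in\cM$. In particular, $\Omega_{C_0}$ is non-degenerate on it.
\end{lemma}

\begin{proof}
The map $\cM\to M_B$ is smooth and is a homeomorphism onto an open set. By \eqref{eq:dotD}, its differential is the injective map $\psi\mapsto\psi+J\psi$. At a smooth point of $(M_B)_{\rm red}$, the image of the differential is therefore the whole tangent space, which is a complex subspace. We have $i(\psi+J\psi)=\psi'+J\psi'$ with $\psi'=iJ\psi$. This proves the lemma on a dense subset, hence everywhere.
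\end{proof}

We can now define the variation of Theorem \ref{thm:fibres}.

\begin{lemma}\label{lem:V}
There is a finite direct sum $\bV$ of variations of rank at most $N$ such that $\mu_\gamma(\rho)\leq\mu_\gamma(\bV)$ for all $\gamma\in\NE(Y)$ and all semisimple $\rho$ of rank at most $N$ with nilpotent Higgs field.
\end{lemma}

\begin{proof}
The fixed locus of $\C^*$ is compact. On it, $\mu_C$ is continuous with values in $2\pi\Z$ for every curve $C$. So the variations of rank at most $N$ define only finitely many functions $\gamma\mapsto\mu_\gamma$. Choose a variation for each of them and let $\bV$ be the sum.

Now let $\rho$ have nilpotent Higgs field. By \eqref{eq:moment}, applied to its irreducible summands, $\mu_\gamma(t\rho)$ is non-decreasing in $t>0$. We conclude by letting $t\to\infty$.
\end{proof}

\section{Structure of general Hitchin fibres}\label{s:hitchin}

Arapura \cite{Ara} extended the complete integrability of the Hitchin map to higher dimensions. We need a precise description of the fibres, which we prove directly.

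\subsection{Twisting along the spectral variety}
Let $\rho=(E,\theta)\in M^s(Y,r)$. The Higgs field makes $E$ the direct image of a coherent sheaf on the total space $T_Y^*$. Let $\Sigma$ be its reduced support. It is finite over $Y$, and its fibres consist of the joint eigenvalues of $\theta$. Let $\alpha$ be the tautological $1$-form on $T_Y^*$.

A morphism $f\colon Z\to Y$ from a projective manifold \emph{triangulates} $\rho$ if $f^*E$ has a complete flag of subbundles invariant under $\theta(f^*T_Y)$. The graded line bundles $L_j$ then define liftings $s_j\colon Z\to\Sigma$ of $f$. The eigenforms of $f^*\rho$ are $\alpha_j=s_j^*\alpha$. Every $f$ triangulates $\rho$ after an alteration of $Z$: desingularize a multisection of the scheme of invariant flags.

\begin{lemma}\label{lem:alpha}
There is a class $[\alpha]\in H^1(\Sigma,\C)$ such that $s^*[\alpha]=[s^*\alpha]$ for every morphism $s$ from a projective manifold to $\Sigma$.
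\end{lemma}

\begin{proof}
Let $\Sigma_\bullet\to\Sigma$ be a smooth projective hypercovering. Its de Rham complex computes $H^*(\Sigma,\C)$ \cite{Del74}. The pullback of $\alpha$ to $\Sigma_0$ is holomorphic, hence closed, and its two pullbacks to $\Sigma_1$ agree. So it is a cocycle. The formula is clear if $s$ lifts to $\Sigma_0$. In general $s$ lifts after an alteration, and alterations are injective on cohomology.
\end{proof}

For $\beta\in H^1(\Sigma,\C)$, let $\bL_\beta$ be the rank one local system on $\Sigma$ with monodromy $\exp(2\pi i\beta)$. Tensoring the sheaf on $T_Y^*$ with $\bL_\beta$ over $\C$ gives a Higgs bundle $\rho_\beta$, which depends holomorphically on $\beta$. Explicitly, over a small open subset of $Y$, the variety $\Sigma$ is a disjoint union of pieces $\Sigma_a$ on which $\bL_\beta$ is trivial. Accordingly $E=\bigoplus E_a$, and this is replaced by $\bigoplus E_a\otimes\bL_\beta(\Sigma_a)$. In particular, \emph{$\rho_\beta$ is locally isomorphic to $\rho$ as a Higgs bundle}.

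Twisting induces a bijection on Higgs subsheaves. It preserves their ranks and Chern classes, as $\beta$ can be deformed to $0$. Hence $\rho_\beta\in M^s(Y,r)$. If $f$ triangulates $\rho$, it triangulates $\rho_\beta$, with graded pieces $L_j\otimes s_j^*\bL_\beta$.

The set of $\beta$ with $\rho_\beta\cong\rho$ is a closed complex Lie subgroup containing $H^1(\Sigma,\Z)$, and its cosets are the fibres of $\beta\mapsto\rho_\beta$. Let $F$ be its identity component, and put
\[
P_\rho=H^1(\Sigma,\C)\big/\big(F+H^1(\Sigma,\Z)\big).
\]
This is a complex Lie group, and twisting defines a holomorphic map $P_\rho\to M_\Dol$.

\begin{lemma}\label{lem:F}
If $f\colon Z\to Y$ triangulates $\rho$ and $\beta\in F$, then each $s_j^*\beta$ has type $(1,0)$.
\end{lemma}

\begin{proof}
Let $E_j\subseteq f^*E$ be the saturated subsheaf which is generically the joint generalized eigenspace of $s_j$, and let $k$ be its rank. For $\rho_\beta$, the corresponding sheaf is $E_j\otimes s_j^*\bL_\beta$. Taking determinants, the holomorphic line bundle defined by $s_j^*\bL_\beta^{\otimes k}$ is trivial for all $\beta$ in the vector space $F$. Hence $(s_j^*\beta)^{0,1}=0$.
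\end{proof}

\subsection{Twisting orbits are Lagrangian}

\begin{prop}\label{prop:lagrangian}
Let $\cM$ be as in Lemma \ref{lem:J}. Fix a morphism $g\colon Z\to Y$ from a projective manifold and a subsheaf $\sG\subseteq T_Z$. For $\rho$ in a dense Zariski open subset of $\cM$, the following hold.
\begin{enumerate}
\item $P_\rho$ is a compact complex torus, $\dim\cM=2\dim P_\rho$, and $P_\rho\to M_\Dol$ is immersive at the origin.
\item There is an alteration $\widehat Z\to Z$, triangulating $\rho$, with the following property. If $\alpha_i-\alpha_j$ vanishes on $\sG$, then so does every holomorphic $1$-form on $\widehat Z$ whose class lies in $(s_i^*-s_j^*)H^1(\Sigma,\C)$.
\end{enumerate}
Vanishing on $\sG$ is understood over the locus where $\widehat Z\to Z$ is \'etale.
\end{prop}

\begin{proof}
\textit{1st Step. Derivatives of the eigenforms.}
We choose triangulating alterations over the geometric generic point of $\cM$ and spread them out. This gives a variety $U$, \'etale over $\cM$, which carries a universal family $\rho_u$. It also gives smooth projective families of alterations $\widehat C_u\to C_0$ and $\widehat Z_u\to Z$ triangulating $\rho_u$, with maps $s_j$ depending algebraically on $u$. Let
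\[
H_u\subseteq H^1(\widehat C_u\sqcup\widehat Z_u,\C)^{\oplus r}
\]
be the image of $H^1(\Sigma_u,\C)$ under $(s_j^*)_j$. It underlies a rational Hodge substructure of weight one. By constructibility, the $H_u$ form a local system after shrinking $U$.

Let $\chi(u)$ be the characteristic polynomial of the Higgs field of $\rho_u|_{C_0}$. Shrinking further, we assume that $\chi$ has constant rank. We also assume that, for each pair $(i,j)$, the form $\alpha_i-\alpha_j$ on $\widehat Z_u$ vanishes on $\sG$ either for all $u$ or for none.

The $\alpha_j=s_j^*\alpha$ are holomorphic $1$-forms on the total spaces of the families. For $w\in T_uU$, contract $d\alpha_j$ with a local holomorphic lifting of $w$ and restrict to the fibre. Since $d\alpha_j$ restricts to zero on the fibres, the result $\dot\alpha_j(w)$ is a well-defined holomorphic $1$-form. By Cartan's formula it represents the Gauss--Manin derivative of $[\alpha_j]$. Where the alteration is \'etale, it is the ordinary derivative of the local eigenform $\alpha_j$. Lemma \ref{lem:alpha} gives $([\alpha_j])_j\in H_u$ for all $u$. We thus obtain a linear map
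\[
\dot\alpha\colon T_uU\to H_u^{1,0}.
\]

\textit{2nd Step. The symplectic pairing.}
Let $\tau\colon H^1(\Sigma_u,\C)\to T_uU$ be the differential of twisting at $0$. We claim that, for a constant $c\neq0$,
\begin{equation}\label{eq:pairing}
\Omega_{C_0}(\tau\beta,w)=c\sum_j\int_{\widehat C_u}s_j^*\beta\wedge\dot\alpha_j(w).
\end{equation}
Let $S=(\Sigma_u\times_YC_0)_{\rm red}$. Let $S^\circ$ be its restriction to a dense Zariski open subset of $C_0$ over which it is \'etale. As $S\setminus S^\circ$ is finite, $\beta|_S$ is represented by a closed form with compact support in $S^\circ$. Let $\beta_a$ be its local branches, and $\Pi_a$ the projectors onto the corresponding generalized eigenspaces. On $C_0$, the class $\tau\beta$ is represented by $\pm2\pi i\sum_a\beta_a^{0,1}\Pi_a$. Hence
\[
\Omega_{C_0}(\tau\beta,w)=\pm2\pi i\int_{C_0}\sum_a\beta_a\wedge\tr(\Pi_a\,\partial_w\theta).
\]
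Extend $\Pi_a$ to nearby parameters as a spectral projector. Its derivative is off-diagonal with respect to $\Pi_a$, while $\theta$ commutes with $\Pi_a$. So $\tr(\Pi_a\partial_w\theta)=\partial_w\tr(\Pi_a\theta)$. This is the sum of the $\dot\alpha_j(w)$ belonging to the branch $a$, and \eqref{eq:pairing} follows.

\textit{3rd Step. The image $W$ of $\tau$ is Lagrangian.}
On a fibre of $\chi$, the eigenforms on $C_0$ are constant, and they become single-valued on a fixed finite cover $C\to C_0$. Over a dense open subset of the fibre, the Higgs bundles on $C$ admit an algebraic family of invariant complete flags. By \eqref{eq:liouville}, $\vartheta_{C_0}$ is there the pullback of a translation invariant form on $\mathrm{Pic}(C)^r$, so it is closed. Hence $\ker d\chi$ is isotropic for $\Omega_{C_0}$. Clearly $W\subseteq\ker d\chi$.

Now let $w\in W^\perp$, and choose $\beta$ with image $\overline{\dot\alpha(w)}$ in $H_u$. By \eqref{eq:pairing}, all the $\dot\alpha_j(w)$ vanish on $\widehat C_u$, so $d\chi(w)=0$. Therefore
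\[
W\subseteq\ker d\chi\subseteq(\ker d\chi)^\perp\subseteq W^\perp\subseteq\ker d\chi .
\]
By Lemma \ref{lem:J}, $W=\ker d\chi$ has dimension $m=\frac12\dim\cM$. This holds at every point of $U$. Thus twisting has constant rank near $\beta=0$, and $\ker\tau=F$.

\textit{4th Step. Conclusion.}
By \eqref{eq:pairing}, $F$ contains the preimage of $H_u^{1,0}$. Lemma \ref{lem:F} gives the opposite inclusion. So $H^1(\Sigma_u,\C)/F\cong H_u/H_u^{1,0}$. The real classes surject onto this quotient. Hence $P_{\rho_u}$ is compact of dimension $m$, which proves (1).

We also get $\dim H_u^{1,0}=m$. Since $\ker\dot\alpha\subseteq\ker d\chi$, the map $\dot\alpha$ has rank at least $m$, so it is onto. Every holomorphic form as in (2) is therefore equal to $\dot\alpha_i(w)-\dot\alpha_j(w)$ for some $w$. It vanishes on $\sG$ because $\alpha_i-\alpha_j$ does so for all $u$.
\end{proof}

\section{Energy along Hitchin fibres}\label{s:energy}

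Summing over the joint eigenvalues of $\theta$ with multiplicities, we get a continuous form $\omega_\rho^{\rm sp}=i\sum_j\alpha_j\wedge\bar\alpha_j$ on $Y$. It is unchanged by twisting. It is closed as a current, being a multiple of the direct image of a closed form on a triangulating alteration of $Y$. Regularization shows that its pullbacks, for instance to curves, represent the pullbacks of its class. Put
\[
\nu_\gamma(\rho)=[\omega_\rho^{\rm sp}]\cdot\gamma .
\]
By Schur's inequality, $\omega_\rho-\omega_\rho^{\rm sp}$ is semipositive. It vanishes on a tangent vector $\xi$ exactly when the endomorphism $\theta(\xi)$ is normal.

The next proposition bounds this defect in terms of the variation $\bV$ of Lemma \ref{lem:V}. The computation is in the spirit of Duistermaat and Heckman \cite{DH}.

\begin{prop}\label{prop:energy}
Let $\rho\in\cM$ satisfy Proposition \ref{prop:lagrangian}(1). For every $\gamma\in\NE(Y)$,
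\[
\min_{\beta\in P_\rho}\mu_\gamma(\rho_\beta)\leq\nu_\gamma(\rho)+\mu_\gamma(\bV).
\]
\end{prop}

\begin{proof}
Write $P=P_\rho$ and $m=\dim P$. If $m=0$, then $\rho$ is fixed by $\C^*$ and Lemma \ref{lem:V} applies. Assume $m>0$. Both sides are continuous in $\gamma$. So we may assume that $\gamma=\sum c_kC_k$, where $c_k>0$, all the curves $C_k$ triangulate $\rho$, and one of them covers $C_0$. Then $\langle\ ,\ \rangle_\gamma$ is positive definite. We drop the index $\gamma$.

Consider the family $e^z\rho_\beta$ on $\C\times P$. The function $\mu$ and the closed $(1,1)$-form $\kappa$ are smooth on $\C\times P$. Let $\kappa_z$ be the restriction of $\kappa$ to $\{z\}\times P$. Let $P^\circ\subseteq P$ be the set where twisting is immersive and takes values in $\cM$. Its complement is a proper analytic subset, and $\kappa_z$ is positive on $P^\circ$.

\textit{1st Step. The class of $\kappa_z$.}
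On $C_k$, the graded pieces of $\rho_\beta$ are $L_{kj}\otimes s_{kj}^*\bL_\beta$. By Lemma \ref{lem:F}, their derivatives $\partial_wL_{kj}\in H^{0,1}(C_k)$ are well-defined translation invariant linear functions of $w\in T_P$. Let $\bar\kappa$ be the invariant $(1,1)$-form associated with the Hermitian form $\sum_{k,j}c_k\|\partial_wL_{kj}\|^2$. We claim that $[\kappa_z]=[\bar\kappa]$.

The real torus $B=H^1(\Sigma,\R)/H^1(\Sigma,\Z)$ surjects onto $P$, so it suffices to compare the classes on $B$. Trivialize the $\bL_\beta$ at one point of each connected component of $\Sigma$. They then form a family $\bL$ over $B$, and $c_1(s_{kj}^*\bL)\in H^1(C_k)\otimes H^1(B)$. It follows that
\[
\mathrm{ch}_2(L_{kj}\otimes s_{kj}^*\bL)=\mathrm{ch}_2(s_{kj}^*\bL).
\]
The form \eqref{eq:kappa} of the unitary rank one family $s_{kj}^*\bL$ is the one associated with $\|\partial_wL_{kj}\|^2$. The claim now follows from \eqref{eq:ch2}. In particular $\int_P\bar\kappa^m>0$, so $\bar\kappa$ is positive.

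\textit{2nd Step. The generator of the action.}
By \eqref{eq:liouville}, for $w$ tangent to $\{z\}\times P$ we have $\Omega(v,\psi_w)=e^z\vartheta(w)$, where
\[
\vartheta(w)=\sum_{k,j}c_k\int_{C_k}\alpha_{kj}\wedge\partial_wL_{kj}
\]
and $\alpha_{kj}$ are the eigenforms of $\rho$. This is an invariant holomorphic $1$-form on $P$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
c:=|\vartheta|_{\bar\kappa}^2\leq\nu(\rho).
\end{equation}
At a point of $\{z\}\times P^\circ$, let $W\subseteq T\cM$ be the image of the tangent space of $P$. As $\vartheta$ is closed, $W$ is $\Omega$-isotropic, that is, orthogonal to $JW$. By Lemma \ref{lem:J} and a dimension count, $T\cM=W\oplus JW$. Since $v\in T\cM$ and $|\langle v,J\psi\rangle|=|\Omega(v,\psi)|$, formula \eqref{eq:moment} gives
\begin{equation}\label{eq:pythagoras}
|v|^2=|\partial_P\mu|^2_{\kappa_z}+|e^z|^2\,|\vartheta|^2_{\kappa_z}.
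\end{equation}

\textit{3rd Step. The average energy.}
Let $\kappa=i\sum g_{a\bar b}\,dz^a\wedge d\bar z^b$ in coordinates on $\C\times P$. Formula \eqref{eq:moment} says that $\partial_z\mu=|v|^2$ and $\partial_{\bar b}\mu=g_{z\bar b}$. As $\kappa$ is closed, it follows that $\partial_z\kappa_z=i\partial_P\bp_P\mu$. We now integrate by parts, and use \eqref{eq:pythagoras} and the first step:
\begin{align*}
\partial_z\int_P\mu\,\kappa_z^m
&=\int_P|v|^2\kappa_z^m-m\int_Pi\,\partial_P\mu\wedge\bp_P\mu\wedge\kappa_z^{m-1}\\
&=|e^z|^2\,m\int_Pi\,\vartheta\wedge\bar\vartheta\wedge\kappa_z^{m-1}
=c\,|e^z|^2\int_P\bar\kappa^m .
\end{align*}
The average $A(z)$ of $\mu$ on $\{z\}\times P$ with respect to $\kappa_z^m$ is real. Hence $A(z)=A_0+c|e^z|^2$ for a constant $A_0$.

Let $\re z\to-\infty$. By properness of the Hitchin map, the sets $\{e^z\rho_\beta\}_{\beta\in P}$ stay in a compact set, and they accumulate only at points with nilpotent Higgs field. Lemma \ref{lem:V} gives $A_0\leq\mu(\bV)$. With \eqref{eq:CS} we obtain $\min_P\mu(\rho_\beta)\leq A(0)\leq\mu(\bV)+\nu(\rho)$.
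\end{proof}

\section{Integrality of restricted local systems}\label{s:int}

Let $g\colon Z\to Y$ be a morphism from a projective manifold. Consider the irreducible summands $V$ of $g^*\rho$, for all semisimple $\rho$ of rank at most $N$ on $Y$. Let $\cS$ be the set of isomorphism classes of the local systems $\End V$.

\begin{prop}\label{prop:integral}
Assume that every member of $\cS$ has nilpotent Higgs field. Then $\cS$ is finite, and $\bW=\bigoplus_{W\in\cS}W$ underlies a variation with discrete monodromy.
\end{prop}

The proof adapts the counting argument of Esnault and Groechenig \cite{EG}. We first state the arithmetic results that it needs.

Spread $g$ out to a morphism of smooth projective schemes with geometrically connected fibres over a regular finitely generated subring $R\subset\C$. Let $k$ be a finite extension of the residue field at a closed point of $\operatorname{Spec}R$. The specialization maps from the topological fundamental groups of $Y$ and $Z$ to the \'etale ones of $Y_{\bar k}$ and $Z_{\bar k}$ have dense images and are compatible with $g$. Thus, given an isomorphism $\iota\colon\overline\Q_\ell\cong\C$, a lisse sheaf $\mathcal A$ on $Y_k$ or $Z_k$ defines a complex local system $\mathcal A^\iota$. Its irreducibility and its isomorphism class correspond to those of $\mathcal A$ over $\bar k$.

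The following result of de Jong and Esnault rests on \cite{Dri01,Gai}.

\begin{thm}[{\cite[\S2.2]{dJE}}]\label{thm:dJE}
Let $\mathcal B$ be the moduli scheme, over a ring of integers $\sO_K$, of absolutely irreducible local systems on $Y$ of rank $r$ with a fixed determinant of finite order. Let $b$ be a closed point of odd residue characteristic $\ell$ at which $\mathcal B_{\rm red}$ is smooth over $\Z$. Then, for every closed point of $\operatorname{Spec}R$ of sufficiently large characteristic, $b$ lifts to a $\overline\Z_\ell$-point of $\mathcal B$ which comes from a lisse sheaf on $Y_k$, for some finite extension $k$ of the residue field.
\end{thm}

\begin{thm}[\cite{Laf,Del12,Dri12}]\label{thm:companion}
Let $\ell,\ell'\neq p$ be primes, with isomorphisms $\iota\colon\overline\Q_\ell\cong\C$ and $\iota'\colon\overline\Q_{\ell'}\cong\C$. Let $\mathcal A$ be an irreducible lisse $\overline\Q_\ell$-sheaf with determinant of finite order on a smooth variety over a finite field of characteristic $p$. Then $\mathcal A$ is pure of weight $0$. It has a \emph{companion}, that is, a lisse $\overline\Q_{\ell'}$-sheaf $\mathcal A'$ whose Frobenius characteristic polynomials agree with those of $\mathcal A$ in $\C[t]$.
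\end{thm}

On a smooth projective variety, a lisse sheaf of weight $0$ is geometrically semisimple, and the dimension of its geometric $H^0$ is the number of poles of its $L$-function on the unit circle \cite{Del80}. So companions preserve the dimensions of geometric Hom spaces. They therefore preserve geometric irreducibility, and two sheaves of weight $0$ are geometrically isomorphic if and only if their companions are.

\begin{proof}[Proof of Proposition \ref{prop:integral}]
\textit{1st Step. Finiteness.}
In each rank, $\cS$ is a constructible subset of the affine Betti moduli space of $Z$, by Chevalley's theorem. It lies in the compact set of nilpotent Higgs bundles. Hence $\cS$ is finite. It is stable under $\C^*$, so its members underlie variations. It is stable under $\mathrm{Aut}(\C)$, so the character of $\bW$ takes values in $\Q$.

For $\rho\in M(Y,r)$, decompose $g^*\rho=\bigoplus V_j$ into irreducible summands, and let $e(\rho)$ be the multiset of the $\End V_j$. The function $e$ takes finitely many values. Its fibres are closed by Lemma \ref{lem:closed}, because a semisimple $V$ with $\End V\in\cS$ has only scalar endomorphisms and so is irreducible. Hence $e$ is locally constant.

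\textit{2nd Step. Arithmetic representatives.}
For each $W\in\cS$, choose an irreducible $\rho$ with $W\in e(\rho)$. Tensoring with a rank one local system does not change $e$, so we may assume that $\det\rho$ has finite order. Let $\mathcal B_W$ be an irreducible component through $\rho$ of the moduli space of irreducible local systems with this determinant. Then $W\in e(\rho')$ for all $\rho'\in\mathcal B_W$.

These finitely many components are defined over a number field $K\subset\C$. The reduced model of each has a dense open subset which is smooth over $\Z$ and meets no other component. This subset has closed points over almost every prime of $K$.

Fix an arbitrary prime $\ell'$ and an isomorphism $\iota'$. Choose a large prime $\ell$ and an isomorphism $\iota$, and apply Theorem \ref{thm:dJE} to closed points over the prime of $K$ defined by $\iota$. Conjugating by automorphisms of $\overline\Q_\ell$ over $\Q_\ell$, we may assume that the liftings induce $\iota^{-1}$ on $K$. We obtain a finite field $k$ of characteristic $p\neq\ell,\ell'$ and lisse sheaves $\mathcal R_W$ on $Y_k$ with $\mathcal R_W^\iota\in\mathcal B_W$. After a constant twist, their determinants have finite order.

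\textit{3rd Step. Counting.}
Enlarge $k$ so that the semisimplification of each $g^*\mathcal R_W$ is a sum of geometrically irreducible sheaves. Each summand is a constant twist of a sheaf with determinant of finite order \cite[1.3.4]{Del80}. One of the latter sheaves, say $\mathcal U_W$, satisfies $\End\mathcal U_W^\iota\cong W$.

By Chebotarev's theorem, the semisimplification of $g^*\mathcal R'_W$ is the sum of the corresponding twists of their companions. Hence $(\mathcal U'_W)^{\iota'}$ is an irreducible summand of the pullback of the irreducible local system $(\mathcal R'_W)^{\iota'}$. Therefore
\[
W':=\End(\mathcal U'_W)^{\iota'}\in\cS .
\]
The map $W\mapsto W'$ is injective, since companions preserve geometric non-isomorphism. As $\cS$ is finite, it is bijective. So all members of $\cS$ have traces in $\iota'(\overline\Z_{\ell'})$. Since $\ell'$ was arbitrary, the character of $\bW$ takes values in $\Z$.

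The monodromy group $\Gamma$ of $\bW$ spans a semisimple algebra, on which the trace form is non-degenerate. Choose a basis $\gamma_i\in\Gamma$ of this algebra. The linear isomorphism $x\mapsto(\tr x\gamma_i)_i$ sends $\Gamma$ into a lattice, so $\Gamma$ is discrete.
\end{proof}

\section{Proof of the algebraicity of the fibres}\label{s:fibres}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
Let $\bV$ be given by Lemma \ref{lem:V}. Assume (2). The pullback of $\bV$ to $Z_0$ is semisimple and virtually solvable. So it becomes a sum of rank one local systems on a finite \'etale cover. There its Higgs field is both diagonal and nilpotent, hence zero. This gives (1).

Now assume (1), with $\delta$ non-constant. Let $Z\to Z_0$ be the finite \'etale cover defined by the intersection of the kernels of all homomorphisms from $\pi_1(Z_0)$ to the symmetric group $\mathfrak S_N$. Let $g\colon Z\to Y$ be the induced map and $n=\dim Z$. After passing to a smaller disc, $\delta$ lifts to $Z$ with Zariski dense image. The same is true for any alteration of $Z$.

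Let $\sG\subseteq T_Z$ be the kernel of the Higgs field of $g^*\bV$, and let $n-k$ be its rank. The disc is tangent to $\sG$ at its general point, so $k<n$. Choose a K\"ahler form $\eta$ on $Z$ in an ample class. Let $\gamma_Z$ be Poincar\'e dual to $g^*\omega_\bV^k\wedge\eta^{n-k-1}$, and put $\gamma=g_*\gamma_Z$. As $L_\bV$ is nef, $\gamma_Z\in\NE(Z)$. As $g^*\omega_\bV^{k+1}=0$, we have $\mu_\gamma(\bV)=0$. Moreover, a continuous semipositive $(1,1)$-form has integral zero against $g^*\omega_\bV^k\wedge\eta^{n-k-1}$ if and only if it vanishes on $\sG$.

Let $r\leq N$, and let $\rho\in M^s(Y,r)$ satisfy Proposition \ref{prop:lagrangian} for $g$ and $\sG$. Such $\rho$ are dense in $M^s(Y,r)$.

\textit{1st Step. On each irreducible summand of $g^*\rho$, the Higgs field is scalar along $\sG$.}
By Proposition \ref{prop:energy} and Schur's inequality, there is a twist $\rho'=(E',\theta')$ of $\rho$ with $\mu_\gamma(\rho')=\nu_\gamma(\rho')$. So $\theta'(\xi)$ is normal for all $\xi\in\sG$.

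Note that $\sG$ descends to $Z_0$. Locally on a dense Zariski open subset $Z_0^\circ$, the pullback of $E'$ is the sum of the joint eigenspaces of $\theta'(\sG)$. These are holomorphic, invariant under the Higgs field on $Z_0$, and mutually orthogonal. Hence they are flat. The monodromy of $\pi_1(Z_0^\circ)$ permutes these subspaces, of which there are at most $N$, and it factors through the surjection onto $\pi_1(Z_0)$. By the choice of $Z$, they define a decomposition of $g^*\rho'$ on the whole of $Z$.

Thus $g^*E'$ is the direct sum of the sheaves $\ker(\theta'|_\sG-a)$ for finitely many $a\in\mathrm{Hom}(\sG,\sO_Z)$. For these $a$, this is a local property of the Higgs bundle. It is therefore shared by $g^*\rho$, and the assertion follows.

\textit{2nd Step. Each irreducible summand of $g^*\rho$ has a single eigenform.}
Let $\widehat Z$ be as in Proposition \ref{prop:lagrangian}(2), and let $\alpha_i,\alpha_j$ be eigenforms of the same summand. By the first step, they agree on $\sG$. Consider the Hodge substructure
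\[
H=(s_i^*-s_j^*)H^1(\Sigma,\Q)\subseteq H^1(\widehat Z,\Q).
\]
It is the pullback of $H^1(A,\Q)$ under a morphism $\widehat Z\to A$ to an abelian variety. By Proposition \ref{prop:lagrangian}(2), all forms in $H^{1,0}$ vanish on $\sG$. So the morphism is constant on a Zariski dense disc, hence constant. Thus $H=0$, and $\alpha_i=\alpha_j$ by Lemma \ref{lem:alpha}.

\textit{3rd Step. Conclusion.}
We have shown that $g^*\rho$ is a sum of semisimple local systems $V$ such that $\End V$ has nilpotent Higgs field and $\mu_{\gamma_Z}(\End V)=0$. These conditions on $V$ are closed, and they pass to direct summands. By Lemma \ref{lem:closed} and density, they hold for every irreducible summand of $g^*\rho$, for every semisimple $\rho$ of rank at most $N$.

Proposition \ref{prop:integral} now applies. The variation $\bW$ has discrete monodromy $\Gamma$, and its Higgs field vanishes on $\sG$. Let $\mathcal D$ be its period domain. The period map $Z\to\Gamma\backslash\mathcal D$ is a holomorphic map of complex spaces, so its fibres are algebraic. One of them contains a Zariski dense disc, so the map is constant. Then $\Gamma$ fixes a point of $\mathcal D$, and is therefore finite.

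It follows that every irreducible summand of $g^*\rho$ has finite projective monodromy. So $g^*\rho$ is virtually abelian for every semisimple $\rho$ of rank at most $N$. Applying this to the semisimplification of an arbitrary local system gives (2).
\end{proof}

\begin{cor}\label{cor:ample}
A projective manifold $Y$ carries a variation with ample Griffiths bundle if and only if it carries a local system $\rho$ whose monodromy is not virtually solvable on any curve in $Y$. In this case the variation can be chosen to be a sum of variations of rank at most that of $\rho$, and to have a period map with discrete fibres.
\end{cor}

\begin{proof}
Given $\rho$, apply Theorem \ref{thm:fibres} with $N$ its rank. Condition (2) fails for every non-constant disc, so the period map has discrete fibres. It is then generically immersive on every subvariety $Z$ of positive dimension. Hence $\int_Z\omega_\bV^{\dim Z}>0$, and $L_\bV$ is ample by the Nakai--Moishezon criterion.

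Conversely, we saw above that a variation with virtually solvable monodromy on a curve has zero Higgs field there. Its Griffiths bundle then has degree zero on that curve.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\subsection{Potentials on the universal cover}
The use of period maps to obtain bounded primitives goes back to Eyssidieux \cite{Eys99}. We need a version which is exhaustive and allows non-immersive period maps.

\begin{prop}\label{prop:potential}
Let $T$ be a projective manifold carrying a variation $\bV$ with $L_\bV$ ample. Then $T$ satisfies Theorem \ref{thm:main}(2).
\end{prop}

\begin{proof}
Let $s\neq0$ be a flat section of a harmonic bundle on a disc with coordinate $t$, and put $A=\theta(\partial_t)$. For the Chern connection, flatness reads $\nabla_ts=-As$ and $\nabla_{\bar t}s=-A^*s$. Hence
\begin{equation}\label{eq:levi}
\partial_t\log|s|^2=-\frac{2\langle As,s\rangle}{|s|^2},\qquad
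\partial_t\partial_{\bar t}\log|s|^2=2\,\frac{|(As)^\perp|^2+|(A^*s)^\perp|^2}{|s|^2},
\end{equation}
where $\perp$ denotes the component orthogonal to $s$.

Let $s_1,\dots,s_R$ be a flat basis of $\bV$ on $\widetilde T$. Since $\tr\theta=0$, the Hodge norm of $s_1\wedge\dots\wedge s_R$ is constant, and we normalize it to be $1$. For a permutation $\sigma$, put
\[
\phi_\sigma=\sum_{k=1}^{R}\log|s_{\sigma(1)}\wedge\dots\wedge s_{\sigma(k)}|^2 .
\]
Apply \eqref{eq:levi} to the exterior powers of $\bV$. As $T$ is compact, $d\phi_\sigma$ and $i\partial\bp\phi_\sigma$ are bounded.

Write $A$ in the orthonormal basis obtained from $s_{\sigma(1)},\dots,s_{\sigma(R)}$ by the Gram--Schmidt process. Then \eqref{eq:levi} gives
\[
\partial_t\partial_{\bar t}\phi_\sigma\geq2\sum_{a\neq b}|A_{ab}|^2\geq c|A|^2,
\]
with $c>0$ depending only on $R$. Indeed, $A$ is nilpotent, and the compact set of nilpotent matrices of norm one contains no diagonal matrix. Thus $i\partial\bp\phi_\sigma\geq c\,\omega_\bV$.

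The function $\phi=\log\sum_\sigma e^{\phi_\sigma}$ again has bounded differential and bounded Levi form, and $i\partial\bp\phi\geq c\,\omega_\bV$. We claim that $\phi\geq0$. At a given point, order the basis so that each vector is as far as possible from the span of the preceding ones. These distances are non-increasing, and their product is $1$. So all partial products are at least $1$, and $\phi_\sigma\geq0$ for this ordering.

Since $L_\bV$ is ample, there is a smooth function $f\geq0$ on $T$ with $\omega_\bV+i\partial\bp f>0$. Choose a smooth compactly supported function $\zeta\geq0$ on $\widetilde T$ whose translates under $\pi_1(T)$ sum to $1$. With $|\cdot|$ a word length on $\pi_1(T)$, put
\[
\lambda(x)=\sum_{g\in\pi_1(T)}|g|\,\zeta(g^{-1}x).
\]
This function is proper and non-negative, and its first and second derivatives are bounded. For large $K$, the function $\Psi=K(\phi+cf)+\lambda$ has the required properties.
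\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $T$ from Theorem \ref{thm:LOY}. We may assume $\dim T>0$. Let $\tau\colon\pi_1(T)\to\mathrm{PGL}_{k+1}(\C)$ be the monodromy of $Q$.

Suppose that $\tau$ is virtually solvable on a curve $C$ in $T$. After a finite \'etale cover of $C$, the Zariski closure of $\tau(\pi_1(C))$ is connected and solvable. By Borel's theorem it fixes a point $x\in\bP^k$ and a hyperplane of $T_x\bP^k$. As in \cite[\S9]{LOY}, the point defines a lifting $C\to Q$. The hyperplane defines a flat quotient line bundle of the pullback of $T_{Q/T}$. This line bundle has degree zero, which contradicts strict nefness.

The adjoint representation of $\mathrm{PGL}_{k+1}(\C)$ is faithful, of dimension $k(k+2)\leq r(r+2)$. So Corollary \ref{cor:ample}, applied to $\mathrm{Ad}\circ\tau$, gives (1). Proposition \ref{prop:potential} gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
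Put $u=-e^{-\varepsilon\Psi}$. For small $\varepsilon>0$,
\[
i\partial\bp u=\varepsilon e^{-\varepsilon\Psi}\big(i\partial\bp\Psi-\varepsilon\,i\partial\Psi\wedge\bp\Psi\big)>0 .
\]
So $\widetilde T$ is hyperconvex. As bounded subharmonic functions on $\C$ are constant, this also recovers the hyperbolicity of $T$.

The K\"ahler metric $i\partial\bp\Psi$ is complete and has a bounded primitive. By \cite[Theorem 1.4.A]{Gro}, it has no non-zero $L^2$ harmonic form outside degree $m$. Reduced $L^2$ cohomology is unchanged by a bi-Lipschitz change of metric, so the same holds for $\omega$. By the $L^2$ index theorem \cite{Ati}, $(-1)^{m-p}\chi(T,\Omega_T^p)$ is the von Neumann dimension of the space of $L^2$ harmonic $(p,m-p)$-forms. It is therefore non-negative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Pn}]
The universal cover of $X$ is a $\bP^d$-bundle over $\widetilde T$. The pullback of $u$ is bounded and plurisubharmonic, and it is constant only if $T$ is a point. The converse is the maximum principle.
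\end{proof}

\subsection{Examples}
We use the construction of \cite[\S5.2]{LOY}. Let $V$ be a unitary local system of rank at least $2$ on a projective manifold $T$. Assume that it has no rank one summand on any curve in $T$. A degree zero quotient line bundle of a unitary flat bundle on a curve is a flat summand. Hence $E=V\otimes\sO_T$ is strictly nef.

Let $p\colon X=\bP(E)\to T$ be the projection. The bundle $p^*E^*\otimes\sO_X(1)$ is the product of a nef bundle and a strictly nef line bundle. So it is strictly nef, and so is its quotient $T_{X/T}$. Thus $T$ occurs in Theorem \ref{thm:main}.

\begin{example}[No immersive period map]\label{ex:immersion}
Let $C_1,C_2$ be curves of genus at least $2$. Let $V_1,V_2$ be local systems on them with dense monodromy in $\mathrm{SU}(2)$ and $\mathrm{SU}(3)$ respectively. On a curve dominating both factors, $V_1\boxtimes V_2$ is irreducible by Goursat's lemma. On any other curve in $C_1\times C_2$, it is a sum of irreducible systems of rank $2$ or $3$. Hence every smooth finite cover $T$ of $C_1\times C_2$ occurs.

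Take a double cover branched along a smooth ample curve, with ramification curve $R$. The involution splits $\Omega_T|_R$ as $\Omega_R\oplus N_R^*$, and $\deg N_R>0$. So $\Omega_T$ is not nef. An immersive period map would give a metric of non-positive bisectional curvature (see \cite[\S2.1]{BC}), and $\Omega_T$ would be nef. Hence no variation on $T$ has an immersive period map.
\end{example}

\begin{example}[No integral variation with small summands]\label{ex:integral}
Using dense monodromy in $\mathrm{SU}(2)$, every curve of genus $g\geq2$ occurs with $r=1$. Let $T$ be an analytically very general such curve. By \cite[Theorem 1.2.5]{LL}, a local system on $T$ over a ring of algebraic integers has finite monodromy if its rank is less than $2\sqrt{g+1}$ and all its complex conjugates underlie variations. Here $r(r+2)=3<2\sqrt{g+1}$. So every integral variation on $T$ whose irreducible complex summands have rank at most $3$ has constant period map.
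\end{example}

\end{document}
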